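# Orthogonal AMP Is Minimax among All Estimators for Spiked Matrix Models under Moment Assumptions on the Noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider rank-one matrix estimation when only the first $k$ joint moments of the noise entries, given the signal, are known to equal those of a rotationally invariant ensemble. For every finitely supported prior that gives message passing a nontrivial start, we determine the minimax risk over all estimators as the dimension and then $k$ tend to infinity. It equals the error of the optimal orthogonal approximate message passing (OAMP) algorithm at its fixed point. No restriction is placed on running time. The result holds at every signal-to-noise ratio, including those at which the Bayes estimator of the reference model is strictly better than OAMP. The conjectured computational limit is therefore exactly an information-theoretic limit under moment assumptions. The proof constructs one matrix with many well-separated signals, each of which reproduces exactly the bounded-degree permutation-invariant statistics of the true instance.

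## 1 Introduction

In the spiked matrix model one observes

$$Y=\frac{\theta}{N}xx^\top+W, \tag{1}$$

possibly with coordinatewise side information $a$, and wishes to estimate $x\in\mathbb R^N$. Here $\theta>0$ is the signal-to-noise ratio and $W$ is a symmetric noise matrix. A central question is in what sense approximate message passing (AMP) is optimal for this task.

**Wigner Noise Model.** For Gaussian noise, two limits are known.

- *Information-theoretic limits.* The Bayes risk has an explicit formula [17]. For sparse priors it can be much smaller than the error of AMP.
- *Computational limits.* AMP is conjectured to be optimal among polynomial-time estimators. It is optimal among first-order methods [8] and among polynomials of constant degree [20]. The degree was recently raised to $o(N^{1/60})$ [18] and, at stable fixed points, to $o(N)$ [11].

**Rotationally Invariant Noise Model.** For noise with Haar eigenvectors, Barbier et al. [3] found that AMP should also process the spectrum of $Y$. Dudeja, Liu and Ma [10] derived the optimal OAMP algorithm and proved that it is the best of a broad class of iterative methods. The Bayes risk is predicted to solve the same fixed point equations [4, 10]. When these have several solutions, OAMP stops at the worst one.

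Each of these optimality theorems restricts the estimator. We allow every estimator, and restrict instead what it may assume about the noise.

**Our Contributions.**

- We prove that OAMP attains the minimax risk when only finitely many moments of the noise are specified (Theorem 1). No uniqueness or stability of the fixed point is required. To our knowledge this is new even for Gaussian noise.
- We prove an exact non-identifiability theorem (Theorem 2). For a typical instance, there is a matrix with $K$ candidate signals, each having precisely the same graph statistics as that instance. The candidates differ as much as independent draws from the OAMP posterior.
- We deduce that no guarantee based on bounded-degree statistics can improve on OAMP in the rotationally invariant model itself (Corollary 1). This includes guarantees for exponential-time estimators.

The order $k$ is fixed as $N\to\infty$, and the noise may depend on the signal through its higher moments. We do not prove the conjecture about polynomial-time algorithms.

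**Related Work.** The local statistics hierarchy [2] is a semidefinite relaxation of the search for a signal with the right low-degree statistics. It can simulate AMP [16], and lower bounds against it construct pseudo-distributions [1, 2]. Theorem 2 constructs actual signals, so it applies to the unrelaxed search. Moment matching is dual to bounding by polynomials, as is well known in pseudorandomness and learning theory [6, 13].

Our construction draws on quiet planting [1] and on conditioning the disorder on an AMP fixed point [7, 15]. Graph expansions are a standard tool for AMP universality [5, 14, 22]. We also use Appell polynomials [12] and the Weingarten estimates of [9].

**Organization.** Section 2 contains preliminaries and Section 3 the main results. Section 4 gives the construction and derives the theorems from four propositions, which are proved in the appendices.

**Notation.** We write $\|\cdot\|$ for the Euclidean norm and $\|\cdot\|_{\rm op}$ for the operator norm. Gradients on symmetric matrices refer to the inner product $\operatorname{Tr}(ST)$. The $n$-th free cumulant of a measure $\varrho$ is $\kappa_n(\varrho)$, and $\mathbb E_\varrho$ denotes integration against $\varrho$. Sans-serif letters are scalar random variables.

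## 2 Preliminaries

### 2.1 Signal and Noise Models

**Assumption 1.** The pairs $(x_i,a_i)$ are i.i.d. copies of $(\mathsf X,\mathsf A)\sim\pi$. The law $\pi$ has finite support, $\mathbb E\mathsf X^2=1$, and $0<\mathbb E\operatorname{Var}(\mathsf X\mid\mathsf A)<1$.

The noise is $W=U\Lambda U^\top$, where $U$ is Haar orthogonal, $\Lambda$ is diagonal, and $(x,a)$, $U$, $\Lambda$ are independent. The spectral measure $\mu_N$ of $\Lambda$ converges weakly in probability to a compactly supported law $\mu$ with a Hölder continuous density. For some constant $L$, we have $\|\Lambda\|_{\rm op}\le L$ with probability tending to one. All moments of $\|\Lambda\|_{\rm op}$ are bounded in $N$.

We call this the *reference model*. It includes the Gaussian orthogonal ensemble (GOE). The side information may be absent if $\mathbb E\mathsf X\ne0$. The results quoted from [10] are stated there for deterministic $\Lambda$ and extend by conditioning.

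### 2.2 Spectral Measure in the Signal Direction

Let $\mathscr S_\mu(z)=\int(z-\lambda)^{-1}\mu(d\lambda)$, and define the continuous function $\phi(\lambda)=|1-\theta\mathscr S_\mu(\lambda+i0)|^2$.

**Fact 1** ([10, Lemma 1 and its proof]). There is a compactly supported probability measure $\nu$ with $\mathscr S_\nu=\mathscr S_\mu/(1-\theta\mathscr S_\mu)$. It satisfies $\phi\,d\nu=d\mu$.

We enlarge $L$ so that $[-L,L]$ contains the support of $\nu$.

### 2.3 Gaussian Channels

For $\omega\in[0,1)$, let $\mathsf H=\sqrt\omega\,\mathsf X+\sqrt{1-\omega}\,\mathsf Z$, where $\mathsf Z$ is an independent standard Gaussian. Put

$$\hat{\mathsf X}=\mathbb E[\mathsf X\mid\mathsf H,\mathsf A],\qquad \mathsf{mmse}(\omega)=\mathbb E(\mathsf X-\hat{\mathsf X})^2,\qquad \frac1{\mathsf{dmmse}(\omega)}=\frac1{\mathsf{mmse}(\omega)}-\frac{\omega}{1-\omega}.$$

**Fact 2** ([19], [10, Lemma 2]). There is a random variable $\mathsf F=f_\omega(\mathsf H;\mathsf A)$, the divergence-free estimator, such that $\operatorname{span}(\mathsf F,\mathsf H)=\operatorname{span}(\hat{\mathsf X},\mathsf H)$ and

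$$\mathbb E[\mathsf Z\mathsf F]=0,\qquad \mathbb E[\mathsf X\mathsf F]=\mathbb E\mathsf F^2=1-\mathsf{dmmse}(\omega).$$

### 2.4 The Optimal OAMP Algorithm

Consider iterations $u_t=\Psi_t(Y)f_t(u_{t-1};a)$, where $f_t$ acts entrywise and $f_1$ depends only on $a$. Their state evolution is defined by $\mathsf U_t=\beta_t\mathsf X+\tau_t\mathsf Z$, $\mathsf F_t=f_t(\mathsf U_{t-1};\mathsf A)$, $\alpha_t=\mathbb E[\mathsf X\mathsf F_t]$ and

$$\beta_t=\alpha_t\mathbb E_\nu\Psi_t,\qquad \tau_t^2=\alpha_t^2\operatorname{Var}_\nu\Psi_t+(\mathbb E\mathsf F_t^2-\alpha_t^2)\,\mathbb E_\mu\Psi_t^2. \tag{2}$$

Starting from $\omega_0=0$, define

$$\rho_t=\frac1{\mathsf{dmmse}(\omega_{t-1})}-1,\qquad \omega_t=1-\frac{\mathbb E_\mu[1/(\phi+\rho_t)]}{\mathbb E_\mu[\phi/(\phi+\rho_t)]}. \tag{3}$$

**Fact 3** ([10, Theorem 1 and Proposition 1]).

1. Suppose each $\Psi_t$ is continuous with $\mathbb E_\mu\Psi_t=0$, and each $f_t$ is $C^1$ and Lipschitz with $\mathbb Ef_t'(\mathsf U_{t-1};\mathsf A)=0$. Then the empirical law of $(x,a,u_t)$ converges in probability, in Wasserstein-2 distance, to the law of $(\mathsf X,\mathsf A,\mathsf U_t)$.
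2. One such iteration, the optimal OAMP algorithm, has $(\beta_t,\tau_t)=(\sqrt{\omega_t},\sqrt{1-\omega_t})$. Applying the scalar posterior mean to $u_t$ gives limiting error $\mathsf{mmse}(\omega_t)$.
3. The pair $(\omega_t,\rho_t)$ converges to a fixed point $(\omega_*,\rho_*)\in[0,1)\times(0,\infty)$ of (3), and $\mathsf{mmse}(\omega_t)\to\mathsf{mmse}(\omega_*)$.

## 3 Main Results

### 3.1 A Minimax Optimality Result

**Definition 1.** The class $\mathcal W_{N,k}$ consists of all conditional laws $Q(dW\mid x,a)$ on symmetric matrices such that

$$\mathbb E_Q[P(W)\mid x,a]=\mathbb E\,P(U\Lambda U^\top)$$

for every $(x,a)$ and every polynomial $P$ of degree at most $k$ in the matrix entries. The minimax risk is

$$R_{N,k}=\inf_{\hat x}\ \sup_{Q\in\mathcal W_{N,k}}\ \frac1N\,\mathbb E_Q\|\hat x(Y,a)-x\|^2.$$

Here $(x,a)\sim\pi^{\otimes N}$, the matrix $Y$ is given by (1), and the infimum is over all measurable estimators.

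**Theorem 1.** Under Assumption 1, for every $k$,

$$\liminf_{N\to\infty}R_{N,k}\ \ge\ \mathsf{mmse}(\omega_*).$$

Moreover,

$$\lim_{k\to\infty}\limsup_{N\to\infty}R_{N,k}=\mathsf{mmse}(\omega_*).$$

The lower bound holds even if the estimator is told $Q$. The upper bound is attained by polynomial versions of the optimal OAMP algorithm.

### 3.2 Indistinguishable Signals

An *instance* is a triple $(x,a,Y)$ with $Y$ symmetric and each $(x_i,a_i)\in\operatorname{supp}\pi$. A *labelled graph* $G$ is a finite multigraph, possibly with loops, in which each vertex $u$ carries a function $\ell_u$ on $\operatorname{supp}\pi$. We write $v(G)$ and $e(G)$ for its numbers of vertices and edges, and define

$$\hom_G(x,a,Y)=\sum_{i:V(G)\to[N]}\ \prod_{u\in V(G)}\ell_u(x_{i_u},a_{i_u})\prod_{uu'\in E(G)}Y_{i_ui_{u'}}.$$

**Definition 2.** Two instances are *$k$-equivalent* if $\hom_G$ takes the same value on both for every labelled graph with at most $k$ edges.

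The one-vertex graphs show that equivalent instances have the same empirical distribution of $(x,a)$.

Take the channel of Section 2.3 at $\omega_*$. Given $(\mathsf H,\mathsf A)$, let $\mathsf X^1,\dots,\mathsf X^K$ be independent draws from the posterior of $\mathsf X$.

**Theorem 2.** Fix $k$ and $K$, and draw $(x,a,Y)$ from the reference model. On an extension of the probability space there exist $x^1,\dots,x^K$, $a'$ and $Y'$ with the following properties.

1. With probability tending to one, $\|Y'\|_{\rm op}\le2L+1$ and each instance $(x^j,a',Y')$, $j\in[K]$, is $k$-equivalent to $(x,a,Y)$.
2. The empirical law of $(x^1,\dots,x^K,a')$ converges in probability to the law of $(\mathsf X^1,\dots,\mathsf X^K,\mathsf A)$.

Part 1 asserts exact equalities at finite $N$. Exactness matters because an unrestricted estimator could use any discrepancy, however small, to choose among the candidates.

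### 3.3 Information-Theoretic versus Computational Limits

The next statement concerns the reference model alone.

**Corollary 1.** Fix $k$, and let $\hat x$ be any sequence of estimators.

1. Suppose $N^{-1}\|\hat x(Y,a)-x\|^2\le P_N(x,a,Y)$ on all instances, where $P_N$ is a polynomial of degree at most $k$ in $Y$ with arbitrary dependence on $(x,a)$. Then $\liminf_N\mathbb EP_N\ge\mathsf{mmse}(\omega_*)$.
2. Suppose $\mathcal E_N$ is a set of instances that is closed under $k$-equivalence and has probability bounded away from zero. Then the supremum of $N^{-1}\|\hat x-x\|^2$ over instances in $\mathcal E_N$ with $\|Y\|_{\rm op}\le2L+1$ is at least $\mathsf{mmse}(\omega_*)-o(1)$.

When $\hat x$ is itself a polynomial of bounded degree, part 1 extends the lower bound of [20], for finitely supported priors, to rotationally invariant noise. For Gaussian noise, [11] covers much higher degrees. The corollary, however, also covers estimators that are not polynomials, such as exhaustive search.

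Where the Bayes risk of the reference model is below $\mathsf{mmse}(\omega_*)$, Theorem 1 shows that its entire advantage over OAMP relies on noise moments of unbounded order.

## 4 Proof Ideas

### 4.1 Proof of the Minimax Result (Theorem 1)

The upper bound rests on the following statement, proved in Appendix D.

**Proposition 1.** For every $\epsilon>0$ there is an estimator, polynomial in $Y$ of a degree $D$ independent of $N$, whose risk in the reference model is at most $\mathsf{mmse}(\omega_*)+\epsilon+o(1)$.

*Proof of Theorem 1.* For $k\ge2D$, this estimator has the same risk under every $Q\in\mathcal W_{N,k}$. This gives the upper bound.

For the lower bound, apply Theorem 2. On the event in its part 1, select $(x^j,a',Y')$ with $j$ uniform in $[K]$. Otherwise select $(x,a,Y)$. Apply an independent uniform permutation of $[N]$ to the selected instance, and call the result $(x^*,a^*,Y^*)$.

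Fix a configuration $(x^0,a^0)$ and a monomial $P$ of degree at most $k$. Let

$$g(x,a,Y)=\mathbf 1\{(x,a)=(x^0,a^0)\}\,P(Y),$$

and let $\bar g$ be the average of $g$ over permutations. The function $\bar g$ vanishes unless $(x,a)$ has the same empirical law as $(x^0,a^0)$. In that case it is a constant times a labelled graph sum over *injective* maps. By inclusion–exclusion, such a sum is a linear combination of the $\hom_G$ with $e(G)\le k$.

Thus $\bar g$ is constant on $k$-equivalence classes. Since the reference model is permutation invariant,

$$\mathbb Eg(x^*,a^*,Y^*)=\mathbb E\bar g(x,a,Y)=\mathbb Eg(x,a,Y).$$

It follows that $(x^*,a^*)\sim\pi^{\otimes N}$ and that the conditional law of $Y^*-\theta x^*x^{*\top}/N$ belongs to $\mathcal W_{N,k}$.

On the good event, the observation $(Y^*,a^*)$ does not depend on $j$. For every $y\in\mathbb R^N$,

$$\frac1{KN}\sum_j\|y-x^j\|^2\ \ge\ \frac1{2K^2N}\sum_{j,l}\|x^j-x^l\|^2\ \xrightarrow{\ \mathbb P\ }\ \Big(1-\frac1K\Big)\mathsf{mmse}(\omega_*). \tag{4}$$

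So every estimator has at least this limiting risk. Let $K\to\infty$. ∎

*Proof of Corollary 1.* In part 1, $\mathbb E_QP_N$ is the same for all $Q\in\mathcal W_{N,k}$, so it is at least $R_{N,k}$. In part 2, for large $N$ there is positive probability that all $K$ instances of Theorem 2 lie in $\mathcal E_N$ and satisfy the norm bound. Apply (4) and let $K\to\infty$. ∎

### 4.2 Planting Many Signals at the Fixed Point

Write $(\omega,\rho)=(\omega_*,\rho_*)$ and assume without loss of generality that $k\ge2$.

**The fixed point in two Hilbert spaces.** The residual $\xi=\mathsf X-\hat{\mathsf X}$ is orthogonal to every function of $(\mathsf H,\mathsf A)$. At a fixed point it is also orthogonal to everything that spectral filtering can extract. We will therefore be able to plant $K$ independent copies of it that do not interfere with one another.

To make this precise, let $\mathcal H=L^2(\nu)\oplus L^2(\mu)$, with $\lambda$ acting by multiplication. Put

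$$\tilde x=(1,0),\qquad\tilde w=(1,\rho^{-1/2}),\qquad\mathcal K=\{q\tilde w:q\in L^2(\mu+\nu)\},\qquad\alpha=\frac\rho{1+\rho}.$$

**Lemma 1.** We have $\omega>0$. There is a linear isometry from $\operatorname{span}(\mathsf X,\mathsf F,\mathsf H)$ into $\mathcal H$ such that

$$\mathsf X\mapsto\tilde x,\qquad\mathsf F\mapsto\alpha\tilde w,\qquad\mathsf H\mapsto\tilde h\in\mathcal K,\qquad\xi\mapsto\tilde\xi\perp\mathcal K.$$

The spectral measure $\chi$ of $\tilde\xi$ has infinite support.

*Proof.* Let $p=\rho/(\rho+\phi)$, $\zeta=\mathbb E_\mu[1-p]>0$ and $\Psi=1-(1-p)/\zeta$. Fact 1 gives $(1-p)\,d\nu=\rho^{-1}p\,d\mu$. This says that $\tilde\xi:=\tilde x-p\tilde w$ is orthogonal to $\mathcal K$. Together with (3), it also gives $\mathbb E_\nu\Psi=\omega$.

Since $\mathbb E_\mu\Psi=0$, we get $\langle\Psi\tilde w,\tilde x\rangle=\langle\Psi\tilde w,\tilde w\rangle=\omega$. The identity $\zeta\Psi=p-(1-\zeta)$ then yields $\|\Psi\tilde w\|^2=\omega$. If $\omega$ were zero, $\phi$ would be constant $(\mu+\nu)$-almost everywhere, so $\nu=\mu$. This is impossible because the two means differ by $\theta$.

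Set $\tilde h=\Psi\tilde w/\sqrt\omega$. By (3), $\alpha=1-\mathsf{dmmse}(\omega)$. By Fact 2, the triples $(\mathsf X,\mathsf F,\mathsf H)$ and $(\tilde x,\alpha\tilde w,\tilde h)$ both have Gram matrix

$$\begin{pmatrix}1&\alpha&\sqrt\omega\\ \alpha&\alpha&\alpha\sqrt\omega\\ \sqrt\omega&\alpha\sqrt\omega&1\end{pmatrix}.$$

This defines the isometry. The projection of $\mathsf X$ on $\operatorname{span}(\mathsf F,\mathsf H)$ is $\hat{\mathsf X}$, and the projection of $\tilde x$ on $\operatorname{span}(\tilde w,\tilde h)$ is $p\tilde w$. Hence $\xi\mapsto\tilde\xi$. Finally, $\chi\ge\rho^{-1}p^2\mu$ and $p>0$. ∎

**Reserving a Gaussian component.** Define the formal series $z=z(y)=y^{-1}+\sum_{n\ge1}\kappa_n(\mu)y^{n-1}$. By the definition of free cumulants and Fact 1,

$$\mathscr S_\mu(z)=y,\qquad\mathscr S_\nu(z)=\frac y{1-\theta y}. \tag{5}$$

A measure with infinite support in $[-L,L]$ has its first $k$ moments in the interior of the set of moment vectors of measures on $[-L,L]$ with the same mass. Indeed, at a boundary point some nonzero nonnegative polynomial would have integral zero. We may therefore fix $\sigma\in(0,1/4)$ so small that both of the following hold.

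- The moment vector with free cumulants $\kappa_n(\mu)-\sigma^2\mathbf 1_{n=2}$, $n\le k$, is still interior.
- Some finitely supported measure $\chi_\sigma$ on $[-L,L]$, with the same mass as $\chi$, satisfies

$$\mathscr S_{\chi_\sigma}(z-\sigma^2y)\equiv\mathscr S_\chi(z)\pmod{y^{k+2}}. \tag{6}$$

For the second item, note that (6) is a unitriangular linear system for the moments of $\chi_\sigma$ up to order $k$. Its solution tends to the moments of $\chi$ as $\sigma\to0$.

**Feature spaces.** Put $\xi^j=\mathsf X^j-\hat{\mathsf X}$. We build finite-dimensional spaces $\mathcal V_0,\dots,\mathcal V_K$ of random variables, each with a symmetric operator. The auxiliary variables below are standard Gaussians, independent of one another and of $(\mathsf H,\mathsf A,\mathsf X^1,\dots,\mathsf X^K)$.

- The space $\mathcal V_0$ is spanned by $\mathsf F$, $\mathsf H$ and enough auxiliary variables to match the dimension of $\operatorname{span}\{\lambda^n\tilde w,\lambda^n\tilde h:0\le n\le k\}\subset\mathcal K$. Identify the two spaces by an isometry that acts on $\mathsf F$ and $\mathsf H$ as in Lemma 1. Let $J_0$ be the compression of multiplication by $\lambda$.
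- For $j\ge1$, the space $\mathcal V_j$ is spanned by $\xi^j$ and enough further auxiliary variables to be identified isometrically with $L^2(\chi_\sigma)$, with $\xi^j$ corresponding to the constant $1$. Let $J_j$ be multiplication by $\lambda$.

These spaces are mutually orthogonal. Let $\mathcal V=\bigoplus_j\mathcal V_j$ and $J=\bigoplus_jJ_j$, and let $\Pi_0$ be the orthogonal projection on $\mathcal V_0$. Choose an orthonormal basis $(\mathsf V_r)$ adapted to the decomposition. On $\mathcal V$, define

$$\mathcal D(y)=zI-\sigma^2y\,(I-\Pi_0)-J.$$

Let $\mathcal U_j=\operatorname{span}(\mathsf X^j,\mathsf F)$, with the orthonormal basis obtained from $(\mathsf X^j,\mathsf F)$ by Gram–Schmidt. We claim that

$$\big[\mathcal D(y)^{-1}\big]_{\mathcal U_j\mathcal U_j}\equiv\operatorname{diag}\Big(\frac y{1-\theta y},\,y\Big)\pmod{y^{k+2}}. \tag{7}$$

On $\operatorname{span}(\mathsf F,\mathsf H)$, the form $\mathcal D^{-1}$ agrees to this order with $(z-\lambda)^{-1}$, by the definition of $J_0$. On $\xi^j$ it does so by (6). The cross terms vanish for both forms, because $\mathcal K$ is invariant under $\lambda$ and orthogonal to $\tilde\xi$. Lemma 1 sends the chosen basis of $\mathcal U_j$ to $(1,0)$ and $(0,1)$, so (5) gives (7).

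**The approximate solution.** By conditioning and passing to subsequences, we may take $\Lambda$ and $(x,a)$ deterministic, with $\|\Lambda\|_{\rm op}\le L$, $\mu_N\to\mu$, and the empirical law of $(x,a)$ converging to $\pi$.

Fix a realization of an i.i.d. sequence of copies of $(\mathsf X^1,\dots,\mathsf X^K,\mathsf A,(\mathsf V_r))$ for which all empirical mixed moments converge. Its first $N$ terms give vectors $x^1,\dots,x^K,a',(v_r)$. Change $o(N)$ entries of $a'$, and then of each $x^j$, so that every $(x^j,a')$ has exactly the empirical law of $(x,a)$. By Cauchy–Schwarz the limiting mixed moments are unchanged. This already gives part 2 of Theorem 2.

By the choice of $\sigma$ and discretization at quantiles, for large $N$ there is an $N$-point empirical measure $\mu_N'$ on $[-L,L]$ with

$$\kappa_n(\mu_N')=\kappa_n(\mu_N)-\sigma^2\mathbf 1_{n=2}+O(1/N),\qquad n\le k. \tag{8}$$

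Let $M$ have spectral measure $\mu_N'$ and Haar eigenvectors. Let $Z$ be an independent GOE matrix with off-diagonal variance $1/N$. Put $P=I-N^{-1}\sum_rv_rv_r^\top$, and define $P_0$ likewise using only the basis of $\mathcal V_0$. Our approximate solution is

$$Y^\circ=\frac1N\sum_{r,s}J_{rs}v_rv_s^\top+PMP+\sigma P_0ZP_0. \tag{9}$$

For large $N$ both $P$ and $P_0$ are contractions, so $\|Y^\circ\|_{\rm op}\le2L+2\sigma+o_{\mathbb P}(1)$.

### 4.3 From Approximate to Exact Equivalence (Theorem 2)

The graph sums $\hom_G$ fluctuate on many different scales. We first pass to coordinates in which they can all be corrected at once.

**Normalized statistics.** For symmetric $T$, let

$$C(T)=\sum_{n=1}^k\frac{2^{n-1}}n\,\kappa_n(\mu_N)\,N^{1-n/2}\operatorname{Tr}T^n.$$

Define the Appell products $:\!S_{i_1j_1}\cdots S_{i_nj_n}\!:$ of a symmetric matrix $S$ as the symmetric coefficients in

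$$e^{\operatorname{Tr}(TS)-C(T)}=\sum_{n\ge0}\frac1{n!}\sum_{i,j}T_{i_1j_1}\cdots T_{i_nj_n}:\!S_{i_1j_1}\cdots S_{i_nj_n}\!:.$$

They differentiate like ordinary monomials. Writing $\ell_u(i)$ for the value of the label at coordinate $i$, put

$$\Phi_G(S)=N^{-v(G)/2}\sum_{i:V(G)\to[N]}\ \prod_u\ell_u(i_u)\ :\!\prod_{uu'\in E(G)}S_{i_ui_{u'}}\!:.$$

Then $\Phi_G(\sqrt NY)$ is a nonzero multiple of $\hom_G$, plus graph sums with fewer edges whose coefficients do not depend on the instance. Also, $\hom_G$ factors over connected components. By induction on the number of edges, two instances with the same empirical law of $(x,a)$ are $k$-equivalent once their $\Phi_G$ agree for all connected $G$ with $1\le e(G)\le k$.

**The constraints.** For each value $c$ of $\mathsf A$, choose $b_c$ with $(b_c,c)\in\operatorname{supp}\pi$. Define

$$\mathcal L_0=\{\mathbf 1_{\mathsf A=c}\},\qquad\mathcal L_j=\{\mathbf 1_{\mathsf X^j=b,\,\mathsf A=c}:(b,c)\in\operatorname{supp}\pi,\ b\ne b_c\}.$$

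Then $\mathcal L_0\cup\mathcal L_j$ is a basis for the functions of $(\mathsf X^j,\mathsf A)$.

Let $\mathcal I$ be the finite set of isomorphism classes of connected graphs with between $1$ and $k$ edges whose labels lie in $\mathcal L_0\cup\mathcal L_j$ for a single $j$. Graphs labelled only by $\mathcal L_0$ are shared by all candidates and are listed once.

For $G\in\mathcal I$, we evaluate the labels of $\Phi_G$ on $(x^j,a')$. Let $\Phi_G^*$ be the value of the corresponding statistic on the true instance. It suffices to solve

$$\Phi_G(S)=\Phi_G^*\qquad\text{for all }G\in\mathcal I. \tag{10}$$

In the next three propositions, derivatives are evaluated at $S^\circ=\sqrt NY^\circ$, and $\Gamma_{GG'}=\langle\nabla\Phi_G,\nabla\Phi_{G'}\rangle$.

**Proposition 2.** Both $\Phi_G(S^\circ)$ and $\Phi_G^*$ have variance $O(1)$, and $\operatorname{Var}\Gamma_{GG'}=O(1/N)$. For every $r\ge1$,

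$$\mathbb E\big(D^r\Phi_G[\nabla\Phi_{G_1},\dots,\nabla\Phi_{G_r}]\big)^2=O(N^{1-r}).$$

**Proposition 3.** For every $G\in\mathcal I$, $\ \mathbb E\Phi_G(S^\circ)-\mathbb E\Phi_G^*=o(\sqrt N)$.

**Proposition 4.** $\liminf_N\lambda_{\min}(\mathbb E\Gamma)>0$.

These are proved in Appendices A, B and C.

*Proof of Theorem 2.* For $s\in\mathbb R^{\mathcal I}$, let

$$S(s)=S^\circ+\sqrt N\sum_Gs_G\nabla\Phi_G(S^\circ).$$

Taylor's formula is exact for polynomials, so

$$N^{-1/2}\big(\Phi_G(S(s))-\Phi_G^*\big)_{G\in\mathcal I}=\delta+\Gamma s+\mathcal R(s),$$

where $\mathcal R$ is a polynomial map with terms of degrees $2$ to $k$.

Propositions 2 and 3 give $\delta=o_{\mathbb P}(1)$. The coefficients of degree $r$ in $\mathcal R$ are $N^{(r-1)/2}D^r\Phi_G[\nabla\Phi_{G_1},\dots,\nabla\Phi_{G_r}]/r!$, and these are $O_{\mathbb P}(1)$. By Propositions 2 and 4, $\|\Gamma^{-1}\|_{\rm op}\le C$ with probability tending to one, for a constant $C$.

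Hence, with probability tending to one, $s\mapsto-\Gamma^{-1}(\delta+\mathcal R(s))$ is a contraction of the ball of radius $2C\|\delta\|$ into itself. Its fixed point solves (10). Take $Y'=S(s)/\sqrt N$. Since $s=o_{\mathbb P}(1)$ and $\Gamma=O_{\mathbb P}(1)$, the difference $Y'-Y^\circ$ tends to zero in Frobenius norm. This gives the operator norm bound. ∎

## 5 Conclusion and Future Work

The error of optimal OAMP can be characterized without reference to any algorithm: it is the smallest risk that finitely many moments of the noise can guarantee. Two extensions remain open. The first is to let $k$ grow at an explicit rate, in particular beyond $\log N$, where spectral initialization becomes possible. The second is to allow priors with infinite support, for which (10) is no longer a finite system.

## Appendix A. Diagram Estimates (Proposition 2)

### A.1 Cumulants of Rotationally Invariant Matrices

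Let $p_0=\{12\}\{34\}\cdots$ be the standard pairing of $[2n]$. Write $\#$ for the number of blocks of a partition. For a pairing $p$, let $c(p)=\#(p\vee p_0)$ be the number of cycles that $p$ forms with $p_0$.

**Lemma 2.** Let $M$ have Haar eigenvectors and a deterministic spectral measure $\varrho$ on $[-L,L]$. For fixed $n$ and large $N$,

$$\operatorname{cum}\big(\sqrt NM_{i_1i_2},\dots,\sqrt NM_{i_{2n-1}i_{2n}}\big)=\sum_pN^{2-c(p)-n/2}\,b_N(p)\prod_{\{s,t\}\in p}\delta_{i_si_t}.$$

Here $|b_N(p)|\le C_nL^n$, and $b_N(p)=\kappa_n(\varrho)+O(1/N)$ when $c(p)=1$.

*Proof.* We use [9, Corollary 3.4 and Theorems 3.13, 3.16], in the normalization of [21, Section 2]. They state the following.

- The joint moment of the entries $M_{i_1i_2},\dots,M_{i_{2n-1}i_{2n}}$ is
$$\sum_{p,q}N^{-2n+\#(p\vee q)+c(q)}\operatorname{wg}(p,q)\,m_q\prod_{\{s,t\}\in p}\delta_{i_si_t}.$$
Here $m_q$ is the product of the moments of $\varrho$ along the cycles of $q\vee p_0$, and $\operatorname{wg}$ is the normalized Weingarten function.
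- Up to $O(1/N)$, $\operatorname{wg}(p,q)$ is the product of the signed Catalan numbers $(-1)^{l-1}\mathrm{Cat}_{l-1}$ over the blocks of $p\vee q$, where $2l$ is the block size.
- For any partition $\varpi\ge p\vee q$,
$$\sum_{\tau\ge\varpi}\operatorname{M\ddot ob}(\tau,1)\prod_{V\in\tau}\operatorname{wg}(p|_V,q|_V)=O(N^{2-2\#\varpi}).$$

Passing from moments to cumulants replaces $\operatorname{wg}(p,q)$ by the last sum with $\varpi=p\vee q\vee p_0$. Euler's inequality for the surface defined by the three pairings reads

$$\#(p\vee q)+c(q)+c(p)\le n+2\#\varpi.$$

So the coefficient of $p$ is $O(L^nN^{2-n-c(p)})$.

If $c(p)=1$, the leading terms are those with $\#(p\vee q)+c(q)=n+1$. These $q$ correspond to noncrossing partitions of the cycle, and the signed Catalan products are the values of the noncrossing Möbius function. Their sum is $\kappa_n(\varrho)$. Multiplying by $N^{n/2}$ finishes the proof. ∎

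### A.2 Diagrams

If $S$ has cumulant generating function $C_S$, then

$$\mathbb E\prod_ge^{\operatorname{Tr}(T_gS)-C(T_g)}=\exp\Big(C_S\big(\textstyle\sum_gT_g\big)-\sum_gC(T_g)\Big).$$

So $\mathbb E\prod_g\Phi_{G_g}(S)$ is a sum over partitions of all the edges into *blocks*. Each block contributes the joint cumulant of its entries. If the block lies within one graph, the corresponding coefficient of $C$ is subtracted.

There are $2^{n-1}(n-1)!$ pairings with $c(p)=1$. The subtracted coefficient is therefore the one-cycle part of the formula in Lemma 2, with $b_N(p)$ replaced by $\kappa_n(\mu_N)$.

Expand each cumulant by Lemma 2. The pairing matches the half-edges of a block into *links*. For $PMP$, a link contributes

$$(P^2)_{ii'}=\delta_{ii'}-\frac1N\sum_{r,s}\big(\delta_{rs}+o(1)\big)v_r(i)v_s(i').$$

Call the link *closed* if we take the first term and *open* if we take the second. The matrix $P_0ZP_0$ is treated in the same way and has only one-cycle blocks of size two. The finite-rank term in (9), or the spike in the true instance, is a one-edge block with one open link. A *diagram* is a choice of blocks, links and link types.

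Suppose a block $b$ has $e_b$ edges, $c_b$ cycles and $o_b$ open links. Let $\iota_b=1$ if it lies within one graph and has $c_b=1$ and $o_b=0$. Otherwise let $\iota_b=0$. When $\iota_b=1$, the subtraction gains a factor $O(1/N)$, by Lemma 2 and (8). Thus, for both $S^\circ$ and the true instance, the coefficient of $b$ is $O(N^{w_b})$ with

$$w_b=2-c_b-e_b/2-o_b-\iota_b.$$

Closed links identify vertices into *classes*. The sum over indices factors over classes. Each class contributes $O(N)$, because the empirical moments of the features are bounded. Including the normalization of the $\Phi_G$, a diagram has value $O(N^E)$, where

$$E=\sum_{\text{classes }\mathcal C}\big(1-|\mathcal C|/2\big)+\sum_bw_b. \tag{11}$$

**Lemma 3.** If the blocks of a diagram connect $n$ connected graphs, each with at least one edge, then $E\le1-n/2$.

*Proof.* Consider a block that meets $s$ graphs, and drop the subscript $b$. Call a closed link a *switch* if it joins two different graphs. Let the block have $m$ switches and $d$ other closed links, so that $e=m+d+o$. We claim that

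$$s\le2c-2+m+o+2\iota. \tag{12}$$

A cycle with $t$ switches and open links in total meets at most $\max(1,t)$ graphs. If $c\ge2$, this gives $s\le c+m+o$, which suffices. If $c=1$ and $m+o\ge1$, it gives $s\le m+o$. In the remaining case $s=\iota=1$. This proves (12).

Now explore the diagram from one class. At each step, add a block that touches a reached class, together with all the classes it touches. Call a graph *seen* if it has a vertex in a reached class. Let $\Delta$ be the part of (11) accumulated so far, plus half the number of seen graphs. Initially $\Delta\le1$. We show that $\Delta$ never increases.

Suppose a new class meets $t\ge1$ of the $s$ graphs of the added block. Its own term, plus the increase due to any other graphs it contains, is at most $1-t/2$. This is nonpositive if the class contains a switch of the block, and is at most $1/2$ otherwise. The block has $d+2o$ *sites* that are not switches, namely its other closed links and the two ends of each open link.

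- If the block touches a reached class at a switch, at most $s-2$ of its graphs are new.
- Otherwise at most $s-1$ of its graphs are new, and at most $d+2o-1$ sites lie in new classes.

In both cases the change in $\Delta$ is at most

$$w_b+\tfrac12(s-2+d+2o)=\tfrac12\big(s-(2c-2+m+o+2\iota)\big)\le0.$$

By connectedness the exploration reaches everything. At the end, $\Delta=E+n/2\le1$. ∎

### A.3 Proof of Proposition 2

The variance of $\Phi_G$ is the sum of the connected diagrams on two copies of $G$. It is $O(1)$ by Lemma 3.

In $D^r\Phi_G[\nabla\Phi_{G_1},\dots,\nabla\Phi_{G_r}]$, we choose $r$ edges of $G$ and contract them with one edge of each $G_t$. A contraction contributes $(\delta_{ii'}\delta_{jj'}+\delta_{ij'}\delta_{ji'})/2$. This is a prescribed block with two edges, one cycle and two switches, so $w_b=0$. The remaining edges still form one Appell product per graph.

The second moment is thus a sum of diagrams on two families of $r+1$ graphs, and each family is already connected. By Lemma 3, a diagram is $O(N^{1-r})$ if it leaves the two families separate, and $O(N^{-r})$ if it joins them. Only the latter diagrams contribute to the variance. For $r=1$ this gives $\operatorname{Var}\Gamma_{GG'}=O(1/N)$. ∎

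## Appendix B. Matching the Means (Proposition 3)

**Reduction to trees.** In a diagram on a single graph, $c_b+o_b+\iota_b\ge2$ for every block. Hence $w_b\le-e_b/2$ and $E\le(v(G)-e(G))/2$. If $G$ is not a tree, both means are $O(1)$.

If $G$ is a tree, then $E=1/2$ requires that no closed link joins distinct vertices and that $c_b+o_b+\iota_b=2$ for every block. A tree has no closed trail, so each cycle of a block must contain an open link. Thus $c_b=o_b=1$: the block is a path whose two ends are joined by the open link.

We obtain the following rule for $\lim N^{-1/2}\mathbb E\Phi_G(S^\circ)$. Give each vertex $u$ an independent copy of all the scalar random variables, marked by the superscript $(u)$. Partition the edges of $G$ into paths. A path of length $n$ from $u$ to $u'$ has weight $\sum_{r,s}(B_n)_{rs}\mathsf V_r^{(u)}\mathsf V_s^{(u')}$, where, by (8) and (9),

$$B_n=\mathbf 1_{n=1}J-\kappa_n(\mu)I+\sigma^2\mathbf 1_{n=2}(I-\Pi_0).$$

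Multiply the path weights and vertex labels, take the expectation, and sum over partitions. Note that

$$B(y):=\sum_{n\ge1}B_ny^{n-1}=y^{-1}I-\mathcal D(y). \tag{13}$$

For the true instance the only open links come from the spike, so

$$\lim N^{-1/2}\mathbb E\Phi_G^*=\mathbb E\prod_u\ell_u(\mathsf X^{(u)},\mathsf A^{(u)})\prod_{uu'\in E(G)}\theta\,\mathsf X^{(u)}\mathsf X^{(u')}. \tag{14}$$

Let the labels of $G$ be functions of $(\mathsf X^j,\mathsf A)$. We reduce the rule above to (14) in three steps.

**Step 1: the other signals drop out.** Each $B_n$ is block diagonal, so we may assign each path to one space $\mathcal V_l$. Suppose some path is assigned to $l\notin\{0,j\}$. Replace each path assigned to $l$ by a single edge between its ends. Since the paths are edge-disjoint in a tree, the result is a forest. Hence some vertex is the end of exactly one such path.

The factor at that vertex is linear in an element of $\mathcal V_l$. That element has mean zero conditionally on all variables other than $\mathsf X^l$ and the auxiliary Gaussians of $\mathcal V_l$. So the term vanishes, and we may restrict $B$ and $\mathcal D$ to $\mathcal V_0\oplus\mathcal V_j$.

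**Step 2: Wick ordering.** Let $\mathsf Z^j=(\mathsf H-\sqrt\omega\,\mathsf X^j)/\sqrt{1-\omega}$. Let $\mathcal G$ be the span of $\mathsf Z^j$ and the auxiliary Gaussians of $\mathcal V_0$ and $\mathcal V_j$. This is a Gaussian space independent of $(\mathsf X^j,\mathsf A)$. Since $\mathbb E[\mathsf Z^j\mathsf F]=0$, we have an orthogonal decomposition

$$\mathcal V_0\oplus\mathcal V_j=\mathcal U\oplus\mathcal G,\qquad\mathcal U=\mathcal U_j.$$

Split each path end into its $\mathcal U$-part and its $\mathcal G$-part. At every vertex, expand the product of the $\mathcal G$-ends as a sum over partial pairings, with the unpaired ends Wick ordered. Pairing two ends concatenates their paths, and in a tree the result is again a path.

After regrouping, the same rule holds with two changes. All $\mathcal G$-ends at a vertex are Wick ordered, and $B$ is replaced by

$$B^\sharp=B+yB\Pi_{\mathcal G}B+y^2B\Pi_{\mathcal G}B\Pi_{\mathcal G}B+\cdots,$$

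where $\Pi_{\mathcal G}$ is the projection on $\mathcal G$. Its $\mathcal U\mathcal U$ block is

$$B^\sharp_{\mathcal{UU}}=B_{\mathcal{UU}}+B_{\mathcal{UG}}(y^{-1}I-B_{\mathcal{GG}})^{-1}B_{\mathcal{GU}}.$$

By (13), the Schur complement formula and (7),

$$y^{-1}I-B^\sharp_{\mathcal{UU}}=\big([\mathcal D^{-1}]_{\mathcal{UU}}\big)^{-1}\equiv\operatorname{diag}(y^{-1}-\theta,\ y^{-1})\pmod{y^k}.$$

Therefore a path of length at most $k$ with two $\mathcal U$-ends has weight zero unless it is a single edge. In that case its weight is $\theta$ times the product of the copies of $\mathsf X^j$ at its ends.

**Step 3: terms with a Gaussian end vanish.** Suppose a term has a $\mathcal G$-end at some vertex, and start there. Whenever the current vertex is the $\mathcal U$-end of a path whose other end is in $\mathcal G$, move to that other end. The paths are edge-disjoint in a tree, so this walk terminates.

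The final vertex carries at least one $\mathcal G$-end, and its $\mathcal U$-ends come only from the single edges found in Step 2. Its factor is thus a function of $(\mathsf X^j,\mathsf A)$ times a Wick product of positive degree in $\mathcal G$. By independence, its expectation is zero.

Only the term consisting of single $\mathcal{UU}$ edges remains, and it equals (14). ∎

## Appendix C. Nondegeneracy of the Constraints (Proposition 4)

**The labels.** Let $\mathcal L=\mathcal L_0\cup\dots\cup\mathcal L_K$. Given $\mathsf A$, the vector $(\mathsf X^1,\dots,\mathsf X^K)$ charges every point in the product of its marginal supports. So $\mathcal L$ is linearly independent in $L^2$.

We claim that $\operatorname{span}\mathcal L\cap\mathcal V_0=\{0\}$. An element of the intersection has no auxiliary Gaussian component, so it has the form $c_1\hat{\mathsf X}+c_2\mathsf H$. Given $(\mathsf X^1,\dots,\mathsf X^K,\mathsf A)$, the variable $\mathsf H$ has a positive density on $\mathbb R$. The combination must therefore be constant in $\mathsf H$ for each value of $\mathsf A$. Since $\hat{\mathsf X}$ is bounded, $c_2=0$. Since $\omega>0$ and $\mathbb E\operatorname{Var}(\mathsf X\mid\mathsf A)>0$, the posterior mean is strictly increasing in $\mathsf H$ for some value of $\mathsf A$. Hence $c_1=0$.

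Consequently both of the forms

$$\langle\ell,\ell'\rangle\qquad\text{and}\qquad\langle\ell,(I-\Pi_0)\ell'\rangle \tag{15}$$

are positive definite on $\operatorname{span}\mathcal L$.

**Reduction to the top degree.** The matrices $\mathbb E\Gamma$ are bounded by Proposition 2. By compactness, it suffices to show that $\liminf\mathbb E\|\nabla\Phi\|^2>0$ for each fixed nonzero combination $\Phi=\sum_Gc_G\Phi_G$.

Let $n$ be the largest number of edges among graphs with $c_G\ne0$. Let $\mathcal T$ be the symmetric $n$-tensor of the degree-$n$ part of $\Phi$, and let $\mathcal P(T)=P_0TP_0$. Condition on $M$ and keep only the Wiener chaos of order $n-1$ of $\nabla\Phi(S^\circ)$ in the Gaussian matrix $Z$. Since $\mathcal P$ is a contraction,

$$\mathbb E\|\nabla\Phi\|^2\ \ge\ c\,\|(I\otimes\mathcal P^{\otimes(n-1)})\mathcal T\|^2\ \ge\ c\,\|\mathcal P^{\otimes n}\mathcal T\|^2,$$

where $c>0$ depends only on $n$ and $\sigma$.

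**The limit of this norm.** Up to a positive constant, the last squared norm is a sum over pairs $G,G'$ with $n$ edges, weighted by $c_Gc_{G'}$, and over bijections of their half-edges that send edges to edges. Each matched pair of half-edges is a link with weight $(P_0^2)_{ii'}$, closed or open as before.

Charge the factor $1/N$ of an open link equally to its two ends. A class $\mathcal C$ with $t$ open ends then has exponent $1-|\mathcal C|/2-t/2\le0$. Equality holds in exactly two cases:

- the class consists of one vertex from each graph and has no open ends;
- the class is a single leaf with its one open end.

So the surviving bijections are the isomorphisms of the underlying unlabelled graphs. Each contributes a product over matched vertices. The factor is the first form in (15) at a non-leaf and the second form at a leaf.

For each unlabelled graph we thus obtain a tensor product of positive definite forms, evaluated on the coefficient tensor symmetrized over automorphisms. Non-isomorphic labellings by $\mathcal L$ have linearly independent symmetrizations. Since some $c_G$ with $e(G)=n$ is nonzero, the limit is positive. ∎

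## Appendix D. Polynomial OAMP Estimators (Proposition 1)

**Choice of polynomials.** Choose $t$ with $\mathsf{mmse}(\omega_t)\le\mathsf{mmse}(\omega_*)+\epsilon/2$. Polynomials are dense in $L^2(\mu+\nu)$ and in $L^2$ of any finite Gaussian mixture. Step by step, approximate the denoisers of the optimal OAMP algorithm, and the final posterior mean, by polynomials, with one polynomial for each value of $a$.

Subtracting a small constant restores $\mathbb E_\mu\Psi_s=0$. Subtracting a small linear function restores $\mathbb Ef_s'=0$, because $\mathbb Ef_s'=\mathbb E[\mathsf Zf_s]/\tau_{s-1}$ and $\tau_{s-1}>0$. By continuity of (2), we obtain a polynomial iteration whose state evolution predicts an error of at most $\mathsf{mmse}(\omega_*)+\epsilon$. It remains to justify this prediction for polynomial denoisers.

**Moment bounds.** For every connected labelled graph, $\mathbb E\hom_G(x,a,Y)=O(N)$. To see this, condition on $(x,a,\Lambda)$ and expand in cumulants. By Lemma 2, a noise block with $e$ edges has weight $O(\|\Lambda\|_{\rm op}^eN^{1-e})$ and touches at most $e$ classes. A spike edge has weight $O(1/N)$ and touches at most two classes. By connectedness, the number of classes is at most

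$$1+\sum_b(e_b-1)+\#\{\text{spike edges}\},$$

where the sum is over noise blocks. This proves the bound.

Each sum $\sum_iu_s(i)^{2q}$ is a fixed linear combination of tree sums. Hence all empirical moments of the iterates, and of the output, have bounded expectation.

**Truncation.** Replace the polynomial $f_s$ by a $C^1$ Lipschitz function that agrees with it on $[-L_s,L_s]$. Choose the replacement so that it and its derivative are dominated by a fixed polynomial. Subtract the linear term that makes it divergence-free. Truncate the output function in the same way, without the subtraction. Fact 3 applies to the truncated algorithm.

Send the truncation levels to infinity one after another, beginning with the earliest step. The linear corrections tend to zero, and the state evolution tends to that of the polynomial iteration. The matrices $\Psi_s(Y)$ have bounded norm with probability tending to one. With the moment bounds, induction on $s$ shows that the normalized distance between the two sequences of iterates tends to zero in probability, as $N\to\infty$ and then the levels grow.

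So the loss of the polynomial estimator converges in probability to the predicted value. The fourth-moment bound gives uniform integrability, and hence convergence of the risk. ∎
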